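\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\cH{{\cal H}}
\def\cU{{\cal U}}
\def\ep{\epsilon}

\begin{document}

\begin{center}
{\Large{\bf Energy-Momentum Tensors of Free Bosonic Fields
Beyond the Linear Dilatons}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}

We determine all energy-momentum tensors of two kinetically coupled free
bosons that are polynomial in the derivatives of the fields. Nothing is
assumed about their degree or about the spectrum of $L_0$. Each one arises,
in a unique way, from a tensor with two linear dilatons by a chain of
triangular field redefinitions and a shift. This also gives the full
automorphism group of the rank two Heisenberg vertex algebra. For any
number of bosons the central charge always has the linear dilaton form.
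For nine or more bosons, however, we construct a tensor that no polynomial
redefinition turns into a linear dilaton tensor.

\end{abstract}

\newpage
\section{Introduction}

A free action does not fix its energy-momentum tensor, and the linear
dilaton conformal field theory (CFT) is the standard example \cite{Pol}.
Kamani \cite{Kam} considered two kinetically coupled sets of bosons,
$X^\mu$ and $Y^\mu$, each with a linear dilaton. He showed that the
resulting tensor obeys the Virasoro operator product expansion (OPE), and
computed its central charge. We ask for {\it all} tensors which obey this
OPE and generate translations.

The solutions of weight two are the linear dilatons \cite{Lian,CL}.
Without a restriction on the weight, Matsuo and Nagatomo \cite{MN} found
all solutions and all automorphisms for one boson. They also observed that
larger algebras have families with infinitely many parameters. The results
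of Moriwaki \cite[sections 3 and 4]{Mor} imply that, for any number of
bosons, a solution whose $L_0$ is diagonalizable with integer eigenvalues
is the image of a linear dilaton tensor under some automorphism. This
leaves two questions: what the automorphisms are, and whether there are
other solutions. To our knowledge they have been answered over $\mathbb C$
only for one boson, {\it cf.} \cite{Mor,Tar}. The method of \cite{MN}
needs every field with regular self-OPE to be constant, which fails for
two bosons.

Our main result answers both questions for two bosons, that is, for one
pair $(X,Y)$ of \cite{Kam} with arbitrary nondegenerate couplings. The
complete list of tensors is (\ref{list}). In particular $L_0$ is always
diagonalizable. The automorphism group is (\ref{aut}), and it contains a
free product of two infinite-dimensional abelian groups. This is an
analogue of the theorems of Jung and van der Kulk for the plane \cite{JK}
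and of Dixmier for the Weyl algebra \cite{Dix}. We borrow the descent by
weighted leading terms from that subject. The new ingredient is the
analysis of the leading terms in section 4. We also extend the central
charge formula of \cite{Kam} to all solutions for any number of bosons,
and we show that solutions outside Moriwaki's class exist for nine or more.

Section 2 fixes the definitions, and section 3 treats the central charge.
Sections 4 and 5 contain the classification for two bosons. Section 6
constructs the tensor for nine bosons, and section 7 collects the results.

\section{The Model}

Consider $N$ scalar fields with the action
\be
S=\frac{1}{2\pi\alpha'}\int d^2z\;G_{ab}\,\p_zX^a\p_{\bar z}X^b ,
\ee
where $G$ is constant, symmetric and invertible. The model of \cite{Kam}
has $N=2D$, and $G$ is the tensor product of the $D$-dimensional Minkowski
metric with
\be
\begin{pmatrix}1&\lambda\\ \lambda&\beta\end{pmatrix},
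\qquad \beta\neq\lambda^2 .
\label{pair}
\ee
We work in the holomorphic sector and write $\p=\p_z$. The currents
$J^a=i\sqrt{2/\alpha'}\,\p X^a$ obey $J^a(z)J^b(w)\sim G^{ab}/(z-w)^2$.

Let $\cH$ be the space of complex polynomials in the variables
$J^{a(l)}=\p^lJ^a$, $l\geq0$. A polynomial stands for the corresponding
Wick ordered field. Wick's theorem defines products on $\cH$ by
\be
F_1(z)F_2(w)=\sum_{n\in\mathbb Z}\frac{(F_{1(n)}F_2)(w)}{(z-w)^{n+1}} .
\label{prod}
\ee
This is the Heisenberg vertex algebra of rank $N$. We give $J^{a(l)}$ the
weight $l+1$, and denote the weight operator by $\Delta$. The $n$-th
product of fields of weights $d_1$ and $d_2$ has weight $d_1+d_2-n-1$.
A zero mode $F_{(0)}$ is a derivation of all the products, and
$(\p F)_{(n)}=-nF_{(n-1)}$ \cite{Kac}. Moreover $J^a_{(0)}=0$ on $\cH$, and
a single contraction gives
\be
F_{(0)}J^a=G^{ab}\,\p\,\frac{\delta F}{\delta J^b},\qquad
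\frac{\delta F}{\delta J^b}=\sum_l(-\p)^l\frac{\p F}{\p J^{b(l)}} .
\label{zero}
\ee

By an {\it energy-momentum tensor} we mean any $T\in\cH$ with
\be
T(z)T(w)\sim\frac{c}{2(z-w)^4}+\frac{2T(w)}{(z-w)^2}+\frac{\p T(w)}{z-w},
\qquad T_{(0)}=\p ,
\label{TT}
\ee
for some number $c$. We put $L_0=T_{(1)}$. The linear dilaton tensors are
\be
T_q=T_0+q\cdot\p J,\qquad T_0=\tfrac12G_{ab}J^aJ^b ,
\ee
where $q_a=-i\sqrt{\alpha'/2}\,V_a$ for the dilaton $V_aX^a$. They have
$L_0=\Delta$ and $c=N-12\,q\cdot q$.

A {\it redefinition}, or automorphism, is a linear bijection of $\cH$ that
preserves all the products. It is fixed by the images of the currents, and
it maps solutions of (\ref{TT}) to solutions. The orthogonal maps of the
currents and the shifts $\sigma_p:J^a\mapsto J^a+p^a$ are redefinitions.
They generate the {\it affine} group.

\section{The $TT$ OPE for Any Number of Fields}

The arguments of this section adapt those of \cite{Mor} to the case where
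$L_0$ need not be diagonalizable.

\subsection{The central charge}

The zero mode of $T-T_0$ vanishes. By (\ref{zero}), its variational
derivatives are constants $p_a$. A polynomial $F$ which is homogeneous of
degree $j$ in the currents satisfies $jF=J^a\,\delta F/\delta J^a$ up to a
total derivative. Therefore
\be
T=T_0+p\cdot J+\kappa+\p W ,
\label{form}
\ee
with a constant $\kappa$ and some $W\in\cH$. We call $T$ {\it centered} if
$p=0$. The tensor $\sigma_{-p}T$ is always centered.

Let $T$ be centered. Let $W_d$ be the part of $W$ of weight $d$, and write
$W_1=q\cdot J$. Then
\be
L_0=\Delta-\sum_{d\geq2}W_{d(0)} ,
\label{L0}
\ee
where $W_{d(0)}$ raises the weight by $d-1$. The weight zero part of
$L_0T=2T$ gives $\kappa=0$. Thus $T$ equals $T_q$ plus terms of weight at
least three. These terms do not contribute to the weight zero part of
$T_{(3)}T=c/2$. Undoing the shift, we find for every energy-momentum tensor
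\be
c=N-12\,q\cdot q,\qquad
q_a=\frac{\p T}{\p J^{a(1)}}\bigg|_{J=-p,\;J^{(l)}=0\;(l\geq1)} .
\label{c}
\ee
For the model (\ref{pair}), with $q=-i\sqrt{\alpha'/2}\,(V,U)$, this reads
\[
c=2D+\frac{6\alpha'}{\beta-\lambda^2}
(\beta V\cdot V-2\lambda V\cdot U+U\cdot U).
\]
So the formula of \cite{Kam} holds without any ansatz for $T$.

\subsection{Removing the higher terms}

Let $\widehat\cH$ be the space of formal sums of fields of increasing
weight. The products and the equations (\ref{form}) and (\ref{L0}) extend
to it weight by weight. Suppose that $T=T_q+\p W_d$ up to terms of weight
greater than $d+1$, with $d\geq2$. The weight $d+1$ part of $L_0T=2T$ is
\be
(d-1)\,\p W_d=W_{d(0)}T_q .
\ee
Hence the automorphism $\exp(-W_{d(0)}/(d-1))$ of $\widehat\cH$ removes
$\p W_d$. The composition of these steps converges in each weight.
For centered $T$ we obtain
\be
T=\phi(T_q),\qquad \phi=1+(\mbox{weight raising terms}),
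\label{formal}
\ee
with an automorphism $\phi$ of $\widehat\cH$. It is unique. Indeed, an
automorphism of this form which fixes $T_q$ commutes with $\Delta$, so it
is the identity.

Suppose that $L_0$ is locally finite, {\it i.e.} every $F\in\cH$ is
annihilated by a nonzero polynomial in $L_0$. Since
$L_0=\phi\Delta\phi^{-1}$, only finitely many weights occur in
$\phi^{-1}F$. Thus $\phi^{-1}\cH$ is a $\Delta$-invariant subspace of
$\cH$. For homogeneous $F$ it contains the lowest component of
$\phi^{-1}F$, which is $F$. Hence $\phi^{-1}\cH=\cH$. Conversely, a
redefinition of $T_q$ has diagonalizable $L_0$. So {\it a tensor is a
redefinition of a linear dilaton tensor if and only if $L_0$ is locally
finite}.

\section{Two Fields: Leading Terms of the OPEs}

In sections 4 and 5 we take $N=2$ and use null currents,
\be
u(z)v(w)\sim\frac{1}{(z-w)^2},\qquad u(z)u(w)\sim v(z)v(w)\sim0,
\qquad T_0=uv .
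\ee
For the matrix (\ref{pair}) they are
$\frac{i}{\sqrt{\alpha'}}\big(\p X+(\lambda\pm\sqrt{\lambda^2-\beta})\p Y\big)$.
The notation $h(u)$ means a polynomial in all the $u^{(l)}=\p^lu$. A
polynomial ``contains $u$'' if it depends on some $u^{(l)}$.

\subsection{Degrees and triangular redefinitions}

Our degrees are expressions $x+y\ep$ with rational $x$ and $y$. They are
ordered lexicographically, so $\ep$ is a positive infinitesimal. Fix such
an expression $\theta\geq1$. A monomial with $i$ factors of $u$, $j$
factors of $v$ and $l$ derivatives has the $\theta$-degree
$i+j\theta+l\ep$. The {\it leading form} of a polynomial is its part of
highest degree.

Each contraction removes one $u$ and one $v$, and the weight fixes the
number of derivatives. For homogeneous $F_1$ and $F_2$, the terms of
$F_{1(n)}F_2$ with $j$ contractions therefore have the degree
\be
\deg F_1+\deg F_2-j(1+\theta-2\ep)-(n+1)\ep .
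\label{deg}
\ee
Thus the leading form of $F_{1(-1)}F_2$ is the product of the leading
forms. For $n\geq0$ the highest possible degree is that of the single
contractions, whose sum we denote by $\{F_{1(n)}F_2\}$. We call $P$
{\it involutive} if $\{P_{(n)}P\}=0$ for all $n\geq0$.

The zero mode of $h(u)$ lowers the number of factors of $v$. So
$\tau_h=\exp h_{(0)}$ is a redefinition, inner in the sense of \cite{MN}.
It acts by
\be
\tau_h:\quad u\mapsto u,\qquad v\mapsto v+g(u),\qquad
g=\p\,\frac{\delta h}{\delta u} .
\label{tau}
\ee
These maps form an abelian group $\cU_+$. Exchanging $u$ and $v$ gives a
second group $\cU_-$. Suppose that $h$ is homogeneous of degree
$1+\theta-\ep$, so that $g$ has degree $\theta$. By (\ref{deg}), $\tau_h$
then preserves the $\theta$-degree, and it acts on leading forms by the
ordinary substitution $v^{(l)}\mapsto v^{(l)}+\p^lg$.

\subsection{An operator form of the single contractions}

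For a polynomial $Q$ define the differential operators
\be
A_Q=\sum_l\frac{\p Q}{\p u^{(l)}}\,\p^l,\qquad
B_Q=\sum_l\frac{\p Q}{\p v^{(l)}}\,\p^l .
\ee
Multiply the single contractions in $P(z)Q(w)$ by a test function $f(z)$
and take the residue at $z=w$. Integration by parts gives
\be
\sum_{n\geq0}\frac{\p^nf}{n!}\{P_{(n)}Q\}
=(A_Q\,\p\,B_P^*+B_Q\,\p\,A_P^*)f ,
\label{single}
\ee
where the star is the formal adjoint.

Let $P$ be involutive and contain both $u$ and $v$. Let $m$ and $n$ be the
orders of $A=A_P$ and $B=B_P$, and assume $m\geq n$. Put
\be
b=\frac{\p P}{\p v^{(n)}},\qquad k=\frac1b\,\frac{\p P}{\p u^{(m)}} .
\ee
Our aim is to show that $k$ is a polynomial in the first few derivatives
of $u$ alone.

Let $\mathbb F$ be the field of rational functions of the $u^{(l)}$ and
$v^{(l)}$. We use pseudo-differential operators
$R=\sum_{l\leq l_0}R_l\p^l$ over $\mathbb F$ \cite{Olv}. The symbol of $R$
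is $R(\eta)=\sum R_l\eta^l$. The symbols of $RR'$ and $R^*$ are
$R(\eta+\p)R'(\eta)$ and $\sum(-\eta-\p)^lR_l$. Define
\be
K=\p^{-1}B^{-1}A .
\ee
By (\ref{single}) we have $A\p B^*+B\p A^*=0$, which says $K^*=K$. A
nonzero self-adjoint operator has even order, and the order of $K$ is
$m-n-1\geq-1$. Hence
\be
m-n=2r+1,\qquad r\geq0,\qquad K=k\,\p^{2r}+\cdots .
\ee

Introduce two derivations, from $\mathbb F$ to the Laurent series in
$\xi^{-1}$ over $\mathbb F$:
\be
\begin{array}{ll}
\delta_\xi u^{(l)}=0, & \delta_\xi v^{(l)}=\xi^l,\\[1mm]
\nabla_\xi u^{(l)}=\xi^l,\qquad &
\nabla_\xi v^{(l)}=-(\xi+\p)^{l+1}K(\xi).
\end{array}
\ee
They obey $\delta_\xi\p=(\xi+\p)\delta_\xi$ and
$\nabla_\xi\p=(\xi+\p)\nabla_\xi$. On series in $\eta^{-1}$ they act
coefficient by coefficient. Note that $\delta_\xi Q=B_Q(\xi)$, and that
$\nabla_\eta P=0$ because $A=B\p K$. Put
\be
Z=\delta_\xi K(\eta),\qquad C=\nabla_\xi K(\eta),\qquad
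M_Q=B_Q(\xi+\eta+\p)\circ(\xi+\eta+\p).
\ee
In $\nabla_\eta\delta_\xi Q-\delta_\xi\nabla_\eta Q$ the second derivatives
of $Q$ cancel. What remains is
\be
\nabla_\eta B_Q(\xi)=\delta_\xi\nabla_\eta Q+M_QZ .
\label{comm}
\ee
Take $Q=P$ here, and also apply $\nabla_\xi$ to $\nabla_\eta P=0$. This
gives
\begin{align}
M_PZ&=\nabla_\eta B(\xi), \label{Z}\\
M_PC&=\sum_{y,y'}\frac{\p^2P}{\p y\,\p y'}\,(\nabla_\xi y)(\nabla_\eta y'),
\label{C}
\end{align}
where $y$ and $y'$ run over the variables $u^{(l)}$ and $v^{(l)}$.

We need three remarks on these equations. The {\it top part} of a series
will mean its part of highest total degree in $\xi$ and $\eta$.

(a) On both right-hand sides the exponents of $\xi$ and $\eta$ are bounded
above, so the top parts are Laurent polynomials. The operator $M_P$ is
injective on Laurent series in $\eta^{-1}$, as the highest power of $\eta$
shows. It has an inverse which is a series in $(\xi+\eta)^{-1}$, beginning
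with $b^{-1}(\xi+\eta)^{-n-1}$. Hence $Z$ and $C$, unless they vanish, have
top parts. These are the top parts of the right-hand sides divided by
$b(\xi+\eta)^{n+1}$, expanded in powers of $\xi/\eta$.

(b) Self-adjointness reads $K(\eta)=\sum(-\eta-\p)^lK_l$. It follows that
$Z=\sum(-\xi-\eta-\p)^l\delta_\xi K_l$, and likewise for $C$. So both top
parts are invariant under $\eta\mapsto-\xi-\eta$.

(c) Let $f\neq0$ be a homogeneous rational function of $\xi$ and $\eta$, of
degree $t$, with poles only on the lines $\xi=0$, $\eta=0$ and
$\xi+\eta=0$. Let $o_1$, $o_2$, $o_3$ be its orders of vanishing on these
lines, counted as negative for poles. Then $f$ is
$\xi^{o_1}\eta^{o_2}(\xi+\eta)^{o_3}$ times a polynomial, so
\be
o_1+o_2+o_3\leq t .
\label{three}
\ee

\subsection{The ratio $k$}

First consider $Z$. Suppose that it is nonzero, with total degree $t$. The
right-hand side of (\ref{Z}) is a polynomial in $\xi$ of degree at most
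$n$, and its top part has total degree $t+n+1$. For the top part of $Z$
this means $o_1\geq0$ and $o_2\geq t+1$. By (b), $o_3=o_2$. Now
(\ref{three}) gives $2(t+1)\leq t$. Therefore
\be
\mbox{every term of $Z$ has total degree at most $-2$.}
\label{Zsmall}
\ee
The coefficient of $\eta^{2r}$ in $Z$ is $\delta_\xi k$, which is a
polynomial in $\xi$. By (\ref{Zsmall}) it vanishes. Thus $k$ does not
depend on any $v^{(l)}$.

Next consider $C$. Suppose that it is nonzero, with total degree $t$. It
contains no power of $\eta$ above $\eta^{2r}$, so its top part has
$o_1\geq t-2r$. This top part is symmetric in $\xi$ and $\eta$ by
(\ref{C}). Together with (b) this gives $o_1=o_2=o_3$. Now (\ref{three})
gives $3(t-2r)\leq t$, that is, $t\leq3r$. The coefficient of $\eta^{2r}$
in $C$ is
\[
\nabla_\xi k=\sum_l\frac{\p k}{\p u^{(l)}}\,\xi^l ,
\]
and it has degree at most $r$. Thus $k$ depends only on
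$u,\dots,u^{(r)}$.

It remains to show that $k$ has no denominator. Let ${\cal S}$ be the set
of polynomials $Q$ for which $\nabla_\eta Q$ contains only negative powers
of $\eta$. We have $P\in{\cal S}$. Choose a nonconstant $Q\in{\cal S}$ of
least ordinary polynomial degree. It contains $v$, since otherwise
$\nabla_\eta Q=A_Q(\eta)$ would be a nonzero polynomial in $\eta$. Let
$v^{(s)}$ be the highest derivative of $v$ in $Q$, and put
$Q'=\p Q/\p v^{(s)}$.

Take the coefficient of $\xi^s$ in (\ref{comm}). On the left it is
$\nabla_\eta Q'$. The first term on the right has only negative powers of
$\eta$. The second has total degree at most $s-1$ by (\ref{Zsmall}), so its
coefficient of $\xi^s$ also has only negative powers of $\eta$. Hence
$Q'\in{\cal S}$, and by minimality $Q'$ is a nonzero constant. Finally,
the vanishing of the coefficient of $\eta^{s+2r+1}$ in $\nabla_\eta Q$
gives
\be
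k=\frac{1}{Q'}\,\frac{\p Q}{\p u^{(s+2r+1)}} .
\ee
We have proved that {\it $k$ is a polynomial in $u,\dots,u^{(r)}$}.

\subsection{Homogeneous involutive polynomials}

Let $P$ be involutive, contain both currents, and be homogeneous for some
$\theta\geq1$. Suppose first that $n\geq m$. Exchanging $u$ and $v$ in the
above, we find that $n>m$ and that $1/k$ is a polynomial. Its degree is
$1-\theta-(n-m)\ep<0$, which is impossible. Hence $m>n$, and $k$ is a
homogeneous polynomial of degree $\theta-1-(2r+1)\ep$. In particular
$\theta>1$.

Integrate $(-1)^rk$ twice with respect to $u^{(r)}$, to get a homogeneous
polynomial $h$ in $u,\dots,u^{(r)}$. Then $g=\p\,\delta h/\delta u$ has
degree $\theta$, and $A_g=k\,\p^{2r+1}+\cdots$. The linearization of a
variational derivative is self-adjoint \cite{Olv}, so
$A_g\p+\p A_g^*=0$.

Now replace $P$ by $P(u,v-g)$. Apart from this substitution in their
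coefficients, the operators $(A,B)$ become $(A-BA_g,\,B)$. The new
polynomial is therefore involutive and homogeneous. It contains $v$, and
its order in $u$ is less than $m$. We repeat this step until $u$ has
disappeared. The outcome is the following.

{\it A homogeneous involutive polynomial can contain both currents only if
$\theta>1$. In that case}
\be
P=F\big(v+g(u)\big),\qquad g=\p\,\frac{\delta h}{\delta u},
\label{inv}
\ee
{\it where $F$ is a polynomial in its argument and the derivatives of its
argument, and $h(u)$ is homogeneous of degree $1+\theta-\ep$.}

\section{Two Fields: Tensors and Redefinitions}

\subsection{Reduction to two linear dilatons}

Let ${\cal G}$ be the group generated by $\cU_+$, $\cU_-$ and the affine
group. We write Deg for the degree with $\theta=1$. Its values are well
ordered. Let $T$ be an energy-momentum tensor for which
$\gamma={\rm Deg}\,T$ is minimal in its ${\cal G}$-orbit. By (\ref{form}),
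$T$ contains the monomial $uv$ with coefficient one, so $\gamma\geq2$. We
shall show that $\gamma=2$.

Suppose that for some $\theta$ the tensor $T$ has $\theta$-degree
$\gamma>1+\theta$, with leading form $E$. By (\ref{deg}), $\{E_{(n)}E\}$
is the part of $T_{(n)}T$ of degree
\be
2\gamma-(1+\theta)+(1-n)\ep .
\label{top}
\ee
By (\ref{TT}), the only products with $n\geq0$ which can be nonzero are
those with $n=0,1,3$. Their degrees are $\gamma+\ep$, $\gamma$ and $0$,
each of which is less than (\ref{top}). Hence $E$ is involutive.

Assume $\gamma>2$, and apply this with $\theta=1$. By section 4.4 the
leading form $E_1$ contains only one current. We may take it to be $u$,
since the exchange of $u$ and $v$ is orthogonal. Now set
\be
\theta=\min\frac{\gamma-i-l\ep}{j},
\ee
where the minimum is over the monomials of $T$ with $j\geq1$ factors of
$v$, $i$ factors of $u$ and $l$ derivatives. None of these occurs in $E_1$,
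so $\theta>1$. The monomial $uv$ shows that $1+\theta\leq\gamma$. The
$\theta$-degree of $T$ is $\gamma$. Its leading form $E$ is $E_1$ plus a
nonzero sum of monomials which contain $v$. There are two cases.

If $1+\theta<\gamma$, then $E$ is involutive, and $E=F(v+g)$ as in
(\ref{inv}).

If $1+\theta=\gamma$, the only monomial of degree $\gamma$ which contains
$v$ is $uv$. Thus $E=uv+E_1$. The polynomial $E_1$ has a definite weight
$d\geq3$, and (\ref{form}) shows that $E_1=\p h_1$ with $h_1(u)$
homogeneous. The part of degree $\gamma$ of $T_{(1)}T=2T$ is
$\{E_{(1)}E\}=2E$, or
\be
2uv+d\,E_1-u\,\p\,\frac{\delta h_1}{\delta u}=2uv+2E_1 .
\ee
Hence $E=u\,(v+g)$, where $g$ is given by (\ref{tau}) with $h=h_1/(d-2)$.

In both cases $\tau_{-h}T$ has $\theta$-degree $\gamma$. Its leading form
is $F(v)$ or $uv$, so every monomial of that form contains $v$. The
monomials of $\tau_{-h}T$ without $v$ thus have ${\rm Deg}<\gamma$. Those
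with $v$ also have ${\rm Deg}<\gamma$, because $\theta>1$. This
contradicts the minimality of $\gamma$.

Therefore $\gamma=2$, and $W$ in (\ref{form}) is linear. After centering,
(\ref{L0}) gives $L_0=\Delta$, and $L_0T=2T$ gives $T=T_q$. So {\it every
energy-momentum tensor of two bosons lies in the ${\cal G}$-orbit of a
linear dilaton tensor}. In particular its $L_0$ is diagonalizable, with the
free spectrum.

\subsection{The group of redefinitions}

Let $\phi$ be any redefinition. Then $\phi(T_0)=\phi'(T_q)$ for some $q$
and some $\phi'\in{\cal G}$. The map $\phi'^{-1}\phi$ sends $T_0$ to $T_q$,
so it commutes with $\Delta$. It is therefore an orthogonal map of the
currents. Thus ${\cal G}$ is the full group of redefinitions.

Consider a product $\tau_1\cdots\tau_s$ of nontrivial elements, taken
alternately from $\cU_+$ and $\cU_-$. Let $g_1,\dots,g_s$ be the
corresponding polynomials (\ref{tau}). Put $(y_0,y_1)=(v,u)$ if
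$\tau_1\in\cU_+$, and $(y_0,y_1)=(u,v)$ otherwise. The product maps the
pair of currents to the pair $\{y_s,y_{s+1}\}$, where
\be
y_{i+1}=y_{i-1}+g_i(y_i),\qquad i=1,\dots,s .
\label{chain}
\ee
The products in $g_i(y_i)$ are the $(-1)$-products of (\ref{prod}). Their
order is immaterial, because $y_i$ has a regular OPE with itself.

The derivatives of a nonconstant polynomial are algebraically independent,
since each one contains a new variable. Hence the terms of highest Deg in
$g_i(y_i)$ do not cancel. Every monomial of $g_i$ has at least one
derivative. By induction, ${\rm Deg}\,y_{i+1}\geq{\rm Deg}\,y_i+\ep$ for
$i\geq1$. So a product with $s\geq1$ is never affine, and in particular it
is not the identity. Conjugation by an affine map preserves or exchanges
$\cU_+$ and $\cU_-$. We conclude that
\be
{\rm Aut}\,\cH=(\cU_+*\cU_-)\rtimes
\big(\mathbb C^2\rtimes O(2,\mathbb C)\big),
\label{aut}
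\ee
where $*$ denotes the free product.

\subsection{The list of tensors}

Orthogonal maps permute the tensors $T_q$. By section 5.1 and (\ref{aut}),
every tensor is therefore $\sigma_p\phi(T_q)$ with $\phi\in\cU_+*\cU_-$.
Such a $\phi$ has the form required in (\ref{formal}). So $p$, $q$ and
$\phi$ are determined by $T$, through (\ref{form}), (\ref{c}) and
(\ref{formal}). Since $T_0=u_{(-1)}v=v_{(-1)}u$, we arrive at our main
result.

{\it The energy-momentum tensors of two free bosons are exactly}
\be
T=\sigma_p\Big[(y_{s+1})_{(-1)}\,y_s+q_1\,\p y_s+q_2\,\p y_{s+1}\Big],
\qquad c=2-24\,q_1q_2 .
\label{list}
\ee
{\it Here $p,q\in\mathbb C^2$, $s\geq0$, and the $y_i$ are given by
(\ref{chain}) with arbitrary nonzero polynomials
$g_i(y)=\p\,\delta h_i/\delta y$. The chain starts from $(u,v)$ or $(v,u)$,
and for $s=0$ we take $(u,v)$. Each tensor occurs for exactly one choice of
$p$, $q$, starting pair and $g_1,\dots,g_s$.}

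The tensors of \cite{Kam} for one pair $(X,Y)$ are those with $s=0$ and
$p=0$. As an example with $s=2$, take $y_2=v+u\p u$, $y_3=u+\p y_2$ and
$p=q=0$. Wick's theorem gives $y_{2(-1)}y_2=y_2^2+\frac16\p^3u$, so that
\be
T=uv+u^2\p u+\frac12\,\p\big[(v+u\p u)^2\big]+\frac1{12}\,\p^4u,
\qquad c=2 .
\ee
The last term is a quantum correction.

The descent of section 5.1 also applies to a field $P$ with regular
self-OPE. All leading forms of $P$ are involutive, so the argument of the
first case always applies. It lowers the degree unless $P$ contains at most
one current. Hence {\it the fields with regular self-OPE are exactly the
images of the polynomials $F(u)$ under (\ref{aut})}.

\section{A Tensor without a Linear Dilaton Form}

Let $N\geq9$. Choose currents $u_1,\dots,u_4$, $v_1,\dots,v_4$ and $e$
whose only singular OPEs are
\be
u_i(z)v_j(w)\sim\frac{\delta_{ij}}{(z-w)^2},\qquad
e(z)e(w)\sim\frac{1}{(z-w)^2} .
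\ee
Define
\be
\psi=u_1u_4-u_2u_3,\qquad \chi=u_1v_3+u_2v_4,\qquad
\omega=u_2\p u_1-u_1\p u_2,
\ee
and let $P=\psi\chi+\omega e$, which has weight four.

The contraction of $\psi(z)$ with $\chi(w)$ is $\rho/(z-w)$, and that of
$\chi(z)$ with $\psi(w)$ is $-\rho/(z-w)$, where
\be
\rho(z,w)=\frac{u_1(z)u_2(w)-u_2(z)u_1(w)}{z-w} .
\ee
This expression is regular and symmetric, with $\rho(w,w)=\omega(w)$. The
contracted terms of $P(z)P(w)$ are the Wick ordered expressions
\be
\rho\,\frac{\chi(z)\psi(w)-\psi(z)\chi(w)}{z-w}
+\frac{\omega(z)\omega(w)-\rho^2}{(z-w)^2} .
\ee
Both numerators vanish at $z=w$. The second is symmetric, so it vanishes
to second order. Hence $P(z)P(w)\sim0$.

The field $P$ is also primary for $T_0$. Among the single contractions,
the third order poles from $\p u_1$ and $\p u_2$ cancel in $\omega$. The
double contractions are proportional to
\[
\sum_{i=3,4}\frac{\p^2(\psi\chi)}{\p u_i\,\p v_i}=-u_2u_1+u_1u_2=0 .
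\]
It follows that
\be
\begin{split}
T_0(z)\,\p P(w)&\sim\frac{8P(w)}{(z-w)^3}+\frac{5\,\p P(w)}{(z-w)^2}
+\frac{\p^2P(w)}{z-w},\\
\p P(z)\,T_0(w)&\sim-\frac{8P(w)}{(z-w)^3}-\frac{3\,\p P(w)}{(z-w)^2}.
\end{split}
\ee
Adding these to the $T_0T_0$ OPE, and using $(\p P)_{(0)}=0$, we see that
\be
T=T_0+\p(\psi\chi+\omega e)
\label{exotic}
\ee
satisfies (\ref{TT}) with $c=N$.

Here $L_0=\Delta-P_{(0)}$, and the contraction of $\chi$ with $\psi$ gives
\be
L_0(\omega^j\psi)=(3j+2)\,\omega^j\psi+\omega^{j+1}\psi,\qquad j\geq0 .
\ee
The fields $L_0^j\psi$ are therefore linearly independent, and $L_0$ is not
locally finite. By section 3.2, {\it the tensor (\ref{exotic}) is not a
redefinition of any linear dilaton tensor}. Its higher terms can be removed
only by an infinite series (\ref{formal}).

The construction applies to the model of \cite{Kam} for every $D\geq5$.
If $\beta<\lambda^2$, the matrix $G$ has signature $(D,D)$. The nine
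currents can then be chosen as real combinations of the $J^a$, and
(\ref{exotic}) has real coefficients.

\section{Conclusions and Summary}

We studied the holomorphic energy-momentum tensors of free bosons which
are polynomial in the currents and their derivatives.

For two bosons we found all of them. The tensors with two linear dilatons
are the members of the list (\ref{list}) with no chain and no shift. The
same analysis gave the full automorphism group (\ref{aut}) and all fields
with regular self-OPE.

For any number of bosons the central charge is given by (\ref{c}), and a
tensor can be brought to the linear dilaton form exactly when $L_0$ is
locally finite. This condition is automatic for one boson by \cite{MN},
and for two bosons by section 5. It can fail for nine or more.

We have not decided whether it can fail for $3\leq N\leq8$, and we have
not determined the automorphism group for $N\geq3$.

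\end{document}
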